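\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem_}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Syn}{\mathfrak{Syn}}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cspn}{\overline{\operatorname{span}}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Hereditary completeness and bounded multipliers]
{Hereditary completeness, bounded multipliers\\
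and spectral synthesis for orthogonal sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A biorthogonal system in a Hilbert space is hereditarily complete if each
vector can be approximated by linear combinations of the terms of its own
Fourier series. We prove that the multipliers in these combinations can always
be taken from the unit disc. Equivalently, the Parseval formula holds whenever
its series converges absolutely. The result is sharp: multipliers with
nonnegative real part do not suffice.

As an application, we find all injective compact operators $B$ such that
$T\oplus B$ admits spectral synthesis whenever $T$ is an injective compact
operator which admits it. Up to similarity and a finite-dimensional summand,
these are exactly the normal operators. The proofs rest on a comparison of two
random mixed systems with determinantal distributions.
\medskip

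\noindent{\bf M.S.C.(2020):} Primary: 47A15, 46B15; Secondary: 42C30, 47B07, 60G55.
\end{abstract}

\maketitle

\section{Introduction and main results}

Two complete biorthogonal sequences $\{f_n\}_{n\in\NN}$, $\{g_n\}_{n\in\NN}$ in
a complex Hilbert space $H$ form a \emph{Markushevich basis}, or
\emph{M-basis}. Each vector $x\in H$ is then determined by its Fourier series
$$
x\sim\sum_n \hat x_n f_n,\qquad \hat x_n=\ip{x}{g_n},
$$
but it may be impossible to recover $x$ from this series by any summation
procedure. The minimal requirement for such a recovery is that
\begin{equation}\label{hc}
x\in\cspn\{\hat x_nf_n:\ n\in\NN\}\qquad\text{for every }x\in H.
\end{equation}
A system with this property is called \emph{hereditarily complete}, or a
\emph{strong M-basis}.

\subsection{Theorems of Wermer and Markus}
An operator admits \emph{spectral synthesis} if each of its closed invariant
subspaces is spanned by the root vectors it contains. Two classical results,
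from \cite{Wer52} and \cite[Theorem 4.1]{Mar}, connect this property with
\eqref{hc}.

\begin{theorem_}[Wermer, 1952]
Every compact normal operator admits spectral synthesis.
\end{theorem_}

\begin{theorem_}[Markus, 1970]
Let $T$ be an injective compact operator whose eigenvalues are algebraically
simple and whose eigenvectors are complete. Then $T$ admits spectral synthesis
if and only if its eigenvectors are hereditarily complete.
\end{theorem_}

Hereditary completeness is not automatic, even for exponential systems
\cite{BBB}. When it holds, it is weaker than the existence of a linear summation
method. It may be impossible to approximate even two given vectors with a common
set of multipliers \cite{LW,KLP,AS}.

\subsection{Statement of the problems}
Condition \eqref{hc} says nothing about the size of the multipliers. For
$x,y\in H$, it gives the \emph{Parseval formula}
\begin{equation}\label{pars}
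\ip xy=\sum_n\ip{x}{g_n}\ip{f_n}{y}
\end{equation}
when only finitely many terms on the right are nonzero. We consider the
following questions.
\begin{itemize}
\item Can the multipliers which reconstruct $x$ be kept bounded?
\item Is \eqref{pars} true whenever the series converges absolutely?
\item Is spectral synthesis preserved when a normal orthogonal summand is added?
Which other summands preserve it?
\end{itemize}
To the best of our knowledge, none of them has been answered before. We answer
all three, with no assumptions on the norms or the structure of the system.

\subsection{Our methods: Random mixed systems}
For $S\subset\NN$ put
$$
H_S=\cspn\{f_n:\ n\in S\},\qquad H^S=\{x\in H:\ \hat x_n=0\text{ for }n\notin S\}.
$$
The space $H^S\ominus H_S$ is the orthogonal complement of the \emph{mixed
system} $\{f_n\}_{n\in S}\cup\{g_n\}_{n\notin S}$. We denote its dimension by
$d(S)$. Thus \eqref{hc} means that $d(S)=0$ for all $S$.

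If \eqref{pars} fails, we must find a set $S$ with $d(S)>0$, and we choose it at
random. There are two natural determinantal distributions for $S$, analogous to
the wired and free spanning forests \cite{BLPS}. The averages of the
corresponding projections are ordered one way, while Lyons' domination theorem
\cite{Ly03,Ly14} orders the random sets the opposite way. Any gap between the
averages must therefore come from incomplete mixed systems.

\subsection{Main results}
A \emph{weight} is a sequence $w=(w_n)$ of positive numbers. Let $H(w)$ be the
Hilbert space of all $x\in H$ for which
$$
\|x\|_w^2=\|x\|^2+\sum_n w_n|\hat x_n|^2<\infty,
$$
and let $H_0(w)$ be the closed span of $\{f_n\}$ in $H(w)$. Let $G_w$ be the
nonnegative symmetric operator in $H$ defined on $\spn\{f_n\}$ by
$G_wf_n=w_ng_n$.

\subsubsection{Bounded multipliers and the Parseval formula}

\begin{theorem}\label{main}
For an M-basis of a Hilbert space $H$, the following are equivalent\textup:
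\begin{enumerate}
\item[(i)] the system is hereditarily complete\textup;
\item[(ii)] every $x\in H$ is a norm limit of finite sums
$\sum_n\theta_n\hat x_nf_n$ with $|\theta_n|\le1$\textup;
\item[(iii)] formula \eqref{pars} holds for all $x,y\in H$ for which the series
converges absolutely\textup;
\item[(iv)] $H_0(w)=H(w)$ for every weight $w$\textup;
\item[(v)] for every weight $w$, the operator $G_w$ has exactly one nonnegative
selfadjoint extension.
\end{enumerate}
In {\rm(ii)}, the unit disc can be replaced by any convex set which contains the
point $1$ and a neighborhood of $0$.
\end{theorem}

The difficult part is that (i) implies the other statements. For an arbitrary
sequence of mutually annihilating idempotents, see Proposition~\ref{idem}.

\subsubsection{Comparison of defects}
Theorem~\ref{main} follows from a quantitative result. Put
$\delta(w)=\dim\big(H(w)\ominus H_0(w)\big)$.

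\begin{theorem}\label{defect}
For every M-basis of a Hilbert space,
$$
\sup_w\delta(w)=\sup_{S\subset\NN}d(S).
$$
Moreover, for each weight $w$ there is a random set $S$ such that
$\delta(w)\le\EE\,d(S)$.
\end{theorem}

When the series in \eqref{pars} converges absolutely, we write $\Delta(x,y)$ for
the left-hand side minus the right-hand side. A complete and minimal system
$\{e^{i\la_nt}\}$ in $L^2(-\pi,\pi)$ is an M-basis, by a theorem of Young
\cite{You}. Baranov, Belov and Borichev \cite{BBB} proved that such a system
always has $d(S)\le1$, and that the value $1$ can occur. Hence we obtain a
statement about all nonharmonic Fourier series.

\begin{corollary}\label{expo}
Let $\{e^{i\la_nt}\}$ be complete and minimal in $L^2(-\pi,\pi)$. Then
$\delta(w)\le1$ for every weight $w$. If the Parseval series of the four pairs
$(x_j,y_k)$, $j,k=1,2$, converge absolutely, then
$\det\big(\Delta(x_j,y_k)\big)=0$.
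\end{corollary}

\subsubsection{Spectral synthesis for orthogonal sums}
Denote by $\Syn$ the class of injective compact Hilbert space operators which
admit spectral synthesis.

\begin{theorem}\label{sums}
For an injective compact operator $B$, the following are equivalent\textup:
\begin{enumerate}
\item[(i)] $T\oplus B\in\Syn$ for every $T\in\Syn$\textup;
\item[(ii)] $B$ is similar to the orthogonal sum of a normal operator and an
operator on a finite-dimensional space.
\end{enumerate}
\end{theorem}

The implication (ii)$\Rightarrow$(i) extends Wermer's theorem, and the main case
is that of summands with infinitely many common eigenvalues. It contrasts with
the behavior of reflexivity, which can be destroyed even by a zero summand
\cite{LW}.

\subsubsection{Sharpness of Theorem~\ref{main}}
By Theorem~\ref{main}, the multipliers can be taken arbitrarily close to the
segment $[0,1]$. They cannot always be taken in the segment itself.

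\begin{theorem}\label{sharp}
For every $\varepsilon>0$ there are a hereditarily complete system with
$\|f_n\|\,\|g_n\|\le1+\varepsilon$ and a unit vector $x$ such that
$$
\ip x{g_n}\ip{f_n}x<0\qquad\text{for all }n.
$$
Consequently, $\big\|x-\sum_n\theta_n\hat x_nf_n\big\|\ge1$ for every finite sum
with $\Re\theta_n\ge0$, and $G_w$ is not essentially selfadjoint for some weight
$w$.
\end{theorem}

No rearrangement of the Parseval series of the pair $(x,x)$ converges to
$\|x\|^2$. So a bounded strong M-basis of a Hilbert space need not be a Steinitz
basis in the sense of \cite{Ter}.

\subsection{Organization of the paper}
{\it Section 2} collects the finite-dimensional facts about determinantal sets
that we need. Theorem~\ref{defect} is proved in {\it Section 3}, and
Theorem~\ref{main} and Corollary~\ref{expo} are deduced in {\it Section 4}.
Orthogonal sums are treated in {\it Section 5}, and the example of
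Theorem~\ref{sharp} is constructed in {\it Section 6}. The {\it Appendix} lists
some related work.

Inner products are linear in the first variable. We write $[m]=\{1,\dots,m\}$,
and $\{e_n\}$ denotes the standard basis of a coordinate space.

\section{Determinantal random subspaces}

Let $K$ be an $m\times m$ matrix with $0\le K\le I$. A random set $S\subset[m]$
is \emph{determinantal with kernel} $K$ if $\PP(A\subset S)=\det K_A$ for all
$A\subset[m]$, where $K_A$ is the principal submatrix indexed by $A$. We use one
nontrivial fact about these distributions. It is due to Lyons \cite{Ly03} for
projections and for commuting kernels, and to Borcea, Br\"and\'en and Liggett
\cite{BBL} in general; see also \cite[Theorem 2.9]{Ly14}.

\begin{theorem_}[stochastic domination]
If $0\le K'\le K\le I$, then determinantal sets $S'$ and $S$ with kernels $K'$
and $K$ can be defined on one probability space so that $S'\subset S$ almost
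surely.
\end{theorem_}

Let $v_1,\dots,v_m\in H$ be linearly independent. Define $F:\BC^m\to H$ by
$Fe_n=v_n$, and put $L=F^*F$. Since $\sum_{A\subset[m]}\det L_A=\det(I+L)$, the
formula
\begin{equation}\label{vol}
\PP(S=A)=\frac{\det L_A}{\det(I+L)}
\end{equation}
defines a random subset of $[m]$. Let $\Pi_A$ be the orthogonal projection onto
$\spn\{v_n:n\in A\}$. Let $\Pi$ be the orthogonal projection of $H\oplus\BC^m$
onto the graph $\{(Fc,c):c\in\BC^m\}$.

The next lemma is known from the theory of volume sampling; see
\cite{DRVW,DKM}. We include the short proof.

\begin{lemma}\label{finite}
The set $S$ is determinantal with kernel $I-(I+L)^{-1}$. For $u\in H$ and
$n\in[m]$,
$$
\|\Pi(u,0)\|^2=\EE\,\|\Pi_Su\|^2,\qquad \|\Pi(0,e_n)\|^2=\PP(n\notin S).
$$
\end{lemma}

\begin{proof}
Put $K=L(I+L)^{-1}=I-(I+L)^{-1}$ and $Z=\operatorname{diag}(z_n)$. Then
$$
\EE\prod_{n\in S}(1+z_n)=\frac{\det(I+L+ZL)}{\det(I+L)}=\det(I+ZK).
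$$
Comparing coefficients gives the first assertion.

The graph is the range of $Vc=(Fc,c)$, so $\Pi=V(I+L)^{-1}V^*$. Hence
$\|\Pi(0,e_n)\|^2=1-K_{nn}=\PP(n\notin S)$ and
$$
\|\Pi(u,0)\|^2=\ip{(I+L)^{-1}F^*u}{F^*u}.
$$
The Gram determinant of the vectors $v_n$, $n\in A$, together with $u$ equals
$\det L_A\cdot\|u-\Pi_Au\|^2$. Summing over $A\subset[m]$, we get
$$
\sum_A\det L_A\,\|u-\Pi_Au\|^2=
\det\begin{pmatrix}I+L&F^*u\\(F^*u)^*&\|u\|^2\end{pmatrix}.
$$
By the Schur complement formula, the right-hand side is
$\det(I+L)\big(\|u\|^2-\|\Pi(u,0)\|^2\big)$. It remains to divide by
$\det(I+L)$.
\end{proof}

\section{Comparison of defects. Proof of Theorem~\ref{defect}}

Let $P_S$ and $P^S$ denote the orthogonal projections onto $H_S$ and $H^S$.

\subsection{The upper bound}
Fix a weight $w$. Replacing $f_n$ by $w_n^{-1/2}f_n$ and $g_n$ by $w_n^{1/2}g_n$
does not change the spaces $H_S$ and $H^S$, so we may assume that $w_n\equiv1$.
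The map $x\mapsto(x,\hat x)$ then identifies $H(w)$ and $H_0(w)$ isometrically
with the subspaces
$$
\Gamma=\{(x,\hat x):\ \hat x\in\ell^2\},\qquad
\Gamma_0=\cspn\{(f_n,e_n):\ n\in\NN\}
$$
of $H\oplus\ell^2$. Put
$$
E_m=\spn\{(f_n,e_n):\ n\le m\},\qquad
E^m=\{(x,c):\ \hat x_n=c_n\text{ for }n\le m\}.
$$
The spaces $E_m$ increase and the closure of their union is $\Gamma_0$. The
spaces $E^m$ decrease and their intersection is $\Gamma$. For the corresponding
orthogonal projections, we thus have $P_{E_m}\to P_{\Gamma_0}$ and
$P_{E^m}\to P_\Gamma$ strongly.
\medskip

{\it Step 1: two random sets.}
Let $S_m$ be the random set \eqref{vol} for the vectors $f_1,\dots,f_m$, and let
$L_m$ be their Gram matrix. By Lemma~\ref{finite}, for $u\in H$ and $n\le m$,
\begin{equation}\label{wired}
\|P_{E_m}(u,0)\|^2=\EE\,\|P_{S_m}u\|^2,\qquad
\|P_{E_m}(0,e_n)\|^2=\PP(n\notin S_m).
\end{equation}

Now let $M=\{g_1,\dots,g_m\}^\perp$, and let $f_n'$ be the orthogonal projection
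of $f_n$ onto $M^\perp$. The vectors $f'_1,\dots,f'_m$ form the basis of
$M^\perp$ biorthogonal to $g_1,\dots,g_m$. Let $L'_m$ be their Gram matrix and
$S'_m$ the corresponding random set \eqref{vol}.

The space $E^m$ is the orthogonal sum of $M\oplus0$, of
$0\oplus\ell^2(\NN\setminus[m])$, and of $\spn\{(f_n',e_n):n\le m\}$. Also, for
$A\subset[m]$,
$$
H^{A\cup(m,\infty)}=M\oplus\spn\{f'_n:\ n\in A\}.
$$
So Lemma~\ref{finite} gives, for $u\in H$ and $n\le m$,
\begin{equation}\label{free}
\|P_{E^m}(u,0)\|^2=\EE\,\|P^{S'_m\cup(m,\infty)}u\|^2,\qquad
\|P_{E^m}(0,e_n)\|^2=\PP(n\notin S'_m).
\end{equation}

Since the $f_n'$ are projections of the $f_n$, we have $L'_m\le L_m$. Therefore
$I-(I+L'_m)^{-1}\le I-(I+L_m)^{-1}$. By the domination theorem, we may assume
that $S'_m\subset S_m$ almost surely.
\medskip

{\it Step 2: passage to the limit.}
The space $2^\NN\times2^\NN$ is compact and metrizable. Along a subsequence, the
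pairs $(S'_m,S_m)$ converge in distribution to a random pair $(S',S)$. Inclusion
is a closed condition, so $S'\subset S$ almost surely. The second formulas in
\eqref{wired} and \eqref{free} give
\begin{equation}\label{coord}
\|(P_\Gamma-P_{\Gamma_0})(0,e_n)\|^2=\PP(n\in S\setminus S').
\end{equation}

For $k\le m$ we have
$$
P_{S_m}\ge P_{S_m\cap[k]},\qquad
P^{S'_m\cup(m,\infty)}\le P^{S'_m\cup(k,\infty)}.
$$
The right-hand sides depend only on the first $k$ coordinates, and so they are
continuous functions of the sets. Letting $m\to\infty$ in \eqref{wired} and
\eqref{free}, we obtain
$$
\|P_{\Gamma_0}(u,0)\|^2\ge\EE\,\|P_{S\cap[k]}u\|^2,\qquad
\|P_\Gamma(u,0)\|^2\le\EE\,\|P^{S'\cup(k,\infty)}u\|^2.
$$
As $k\to\infty$, the projections $P_{S\cap[k]}$ increase to $P_S$, and
$P^{S'\cup(k,\infty)}$ decrease to $P^{S'}$. In particular, these limits depend
measurably on the sets, and
$$
\|(P_\Gamma-P_{\Gamma_0})(u,0)\|^2\le\EE\big(\|P^{S'}u\|^2-\|P_Su\|^2\big).
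$$
Both $H^{S'}$ and $H_S$ are contained in $H^S$. So the last inequality can be
written as
\begin{equation}\label{key}
\|(P_\Gamma-P_{\Gamma_0})(u,0)\|^2+\EE\,\|(P^S-P^{S'})u\|^2
\le\EE\,\|(P^S-P_S)u\|^2.
\end{equation}

{\it Step 3: counting dimensions.}
Let $u$ run over an orthonormal basis $\{u_j\}$ of $H$ in \eqref{key}, and sum.
All terms are nonnegative, so
$$
\sum_j\|(P_\Gamma-P_{\Gamma_0})(u_j,0)\|^2+\EE\dim(H^S\ominus H^{S'})\le\EE\,d(S).
$$
The vectors $f_n$, $n\in S\setminus S'$, belong to $H^S$ and are linearly
independent modulo $H^{S'}$. Hence, by \eqref{coord},
$$
\EE\dim(H^S\ominus H^{S'})\ge\EE\,\#(S\setminus S')
=\sum_n\|(P_\Gamma-P_{\Gamma_0})(0,e_n)\|^2.
$$
The vectors $(u_j,0)$ and $(0,e_n)$ form an orthonormal basis of
$H\oplus\ell^2$. Therefore
$$
\delta(w)=\operatorname{tr}(P_\Gamma-P_{\Gamma_0})\le\EE\,d(S).
$$

\subsection{The lower bound}
We begin with an observation which will also be used in Section 4. If $y\in H$
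satisfies
\begin{equation}\label{dual}
\sum_n w_n^{-1}|\ip{f_n}y|^2<\infty,
\end{equation}
then $\Delta(\cdot,y)$ is a bounded functional on $H(w)$, by the
Cauchy--Schwarz inequality. It vanishes at each $f_n$. Thus
\begin{equation}\label{vanish}
\Delta(x,y)=0\quad\text{if $x\in H_0(w)$ and $y$ satisfies \eqref{dual}.}
\end{equation}

Let $S\subset\NN$, and let $h_1,\dots,h_r$ be orthonormal vectors in
$H^S\ominus H_S$. Then $\ip{h_j}{g_n}=0$ for $n\notin S$ and $\ip{f_n}{h_j}=0$
for $n\in S$. Choose $w_n$ small enough on $S$ and large enough outside $S$ that
every $h_j$ belongs to $H(w)$ and satisfies \eqref{dual}. All terms of the
Parseval series of $(h_j,h_k)$ vanish, so $\Delta(h_j,h_k)=\delta_{jk}$. By
\eqref{vanish}, the $h_j$ are linearly independent modulo $H_0(w)$. Hence
$\delta(w)\ge r$, and Theorem~\ref{defect} is proved. \qed

\section{Bounded multipliers. Proofs of Theorem~\ref{main} and
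Corollary~\ref{expo}}

\subsection{Choice of the weight}

\begin{lemma}\label{weight}
If $p_n,q_n\ge0$ and $\sum_np_nq_n<\infty$, then there is a weight $w$ such that
$\sum_nw_np_n^2<\infty$ and $\sum_nw_n^{-1}q_n^2<\infty$.
\end{lemma}

\begin{proof}
Choose $\varepsilon_n>0$ with
$\sum_n(p_n+\varepsilon_n)(q_n+\varepsilon_n)<\infty$, and put
$w_n=(q_n+\varepsilon_n)/(p_n+\varepsilon_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The equivalence (i)$\Leftrightarrow$(iv) is a special case of
Theorem~\ref{defect}, and (ii)$\Rightarrow$(i) is obvious.

(iv)$\Rightarrow$(iii). Apply Lemma~\ref{weight} to $p_n=|\hat x_n|$ and
$q_n=|\ip{f_n}y|$. Then $x\in H(w)=H_0(w)$ and $y$ satisfies \eqref{dual}. So
$\Delta(x,y)=0$ by \eqref{vanish}.

(iii)$\Rightarrow$(ii). Let $\Omega\subset\BC$ be a convex set containing $1$
and the disc $\{|z|\le\rho\}$, $\rho>0$. The finite sums
$\sum\theta_n\hat x_nf_n$ with $\theta_n\in\Omega$ form a convex set. Suppose
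that $x$ is not in its closure. By the Hahn--Banach theorem, there is $y\in H$
such that the numbers $c_n=\ip x{g_n}\ip{f_n}y$ satisfy
$$
\sum_n\ \sup_{\theta\in\Omega}\Re(\theta c_n)<\Re\ip xy.
$$
The $n$th summand is at least $\max(\rho|c_n|,\Re c_n)$. Hence
$\sum|c_n|<\infty$ and $\Re\sum c_n<\Re\ip xy$, which contradicts (iii).

(iv)$\Leftrightarrow$(v). The form
$q_w(x,y)=\sum w_n\hat x_n\overline{\hat y_n}$ is closed and densely defined on
each of the domains $H_0(w)$ and $H(w)$. Since $q_w(f_n,y)=\ip{w_ng_n}y$, both
forms define nonnegative selfadjoint extensions of $G_w$. These extensions are
different if $H_0(w)\ne H(w)$.

Conversely, let $q$ be the closed form of any nonnegative selfadjoint extension.
Its domain contains $H_0(w)$, and $q=q_w$ there. The vectors $w_n^{-1/2}f_n$ are
$q$-orthonormal, and $q(x,f_n)=w_n\hat x_n$ for $x$ in the domain of $q$. By
Bessel's inequality, this domain lies in $H(w)$. So $H_0(w)=H(w)$ implies
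$q=q_w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{expo}]
The first assertion follows from Theorem~\ref{defect} and the bound $d(S)\le1$
of \cite{BBB}. For the second, apply Lemma~\ref{weight} to
$p_n=\max_j|\ip{x_j}{g_n}|$ and $q_n=\max_k|\ip{f_n}{y_k}|$. Since
$\delta(w)\le1$, some nontrivial linear combination of $x_1$ and $x_2$ lies in
$H_0(w)$. Now use \eqref{vanish}.
\end{proof}

\subsection{Sequences of idempotents}

\begin{proposition}\label{idem}
Let $P_n$ be bounded idempotents on a Hilbert space $H$, with $P_nP_k=0$ for
$n\ne k$. Suppose that $x\in\cspn\{P_nx\}$ for every $x\in H$. Then every $x$ is
a limit of finite sums $\sum\theta_nP_nx$ with $|\theta_n|\le1$, and
$$
\ip xy=\sum_n\ip{P_nx}y
$$
whenever the series converges absolutely.
\end{proposition}

\begin{proof}
Fix $x$ and discard the indices with $P_nx=0$. If finitely many remain, then
$x=\sum P_nx$ and we are done. Otherwise, put $f_n=P_nx$ and $X=\cspn\{f_n\}$.
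For $z\in X$ we have $P_nz=\ip z{g_n}f_n$ with some $g_n\in X$, and the
discarded idempotents vanish on $X$. By the hypothesis, $\{f_n\}$, $\{g_n\}$ is
a hereditarily complete M-basis of $X$. Apply Theorem~\ref{main} to $x\in X$ and
to the projection of $y$ onto $X$.
\end{proof}

\begin{remark}
Suppose that an M-basis has the \emph{rank one density property}: the identity
lies in the strong operator closure of the finite sums
$\sum\theta_n\ip\cdot{g_n}f_n$. Apply Proposition~\ref{idem} in
$H\oplus\dots\oplus H$. We find that sums with $|\theta_n|\le1$ already suffice.
Also, $\operatorname{tr}R=\sum\ip{Rf_n}{g_n}$ for every finite rank operator $R$
for which this series converges absolutely.
\end{remark}

\section{Orthogonal sums. Proof of Theorem~\ref{sums}}

Let $T$ be an injective compact operator. For $\la\ne0$, let $P_\la$ be its
Riesz projection at $\la$, with $P_\la=0$ if $\la$ is not an eigenvalue. Put
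$$
\RR_T(x)=\cspn\{(T-\la)^lP_\la x:\ \la\ne0,\ l\ge0\}.
$$
The resolvent set of $T$ is connected, so every closed invariant subspace of $T$
is invariant under all $P_\la$. Hence the root vectors in the cyclic subspace of
$x$ span exactly $\RR_T(x)$. This gives the familiar criterion
\begin{equation}\label{crit}
T\in\Syn\quad\Longleftrightarrow\quad x\in\RR_T(x)\ \text{ for every }x.
\end{equation}
The Riesz projections of $B$ will be denoted by $Q_\la$. A vector $(y,b)$ is
orthogonal to $\RR_{T\oplus B}(x,a)$ if and only if
\begin{equation}\label{orth}
\ip{(T-\la)^lP_\la x}y+\ip{(B-\la)^lQ_\la a}b=0,\qquad \la\ne0,\ l\ge0.
\end{equation}
Thus $T\oplus B\in\Syn$ exactly when \eqref{orth} implies $\ip xy+\ip ab=0$.

\subsection{Sufficiency}

\begin{lemma}\label{oppars}
Let $T\in\Syn$. Suppose that $\sum_\la|\ip{P_\la x}y|<\infty$, and that for all
but finitely many $\la$ we have $\ip{(T-\la)^lP_\la x}y=0$ for every $l\ge1$.
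Then $\ip xy=\sum_\la\ip{P_\la x}y$.
\end{lemma}

\begin{proof}
After subtracting finitely many vectors $P_\la x$ from $x$, we may assume that
there are no exceptional $\la$. Put
$$
\RR=\RR_T(x),\qquad \mathcal N=\cspn\{(T-\la)^lP_\la x:\ \la\neq 0,\ l\ge1\}.
$$
Then $x\in\RR$ and $y\perp\mathcal N$, and both spaces are invariant under $T$
and all $P_\la$. Let $\pi$ be the orthogonal projection onto
$X=\RR\ominus\mathcal N$. The operators $\widetilde P_\la=\pi P_\la|_X$ are
mutually annihilating idempotents, and $\widetilde P_\la\pi=\pi P_\la$ on $\RR$.

For $z\in X$ and $l\ge1$ we have $(T-\la)^lP_\la z\in\mathcal N$. Applying $\pi$
to the inclusion $z\in\RR_T(z)$, we get $z\in\cspn\{\widetilde P_\la z\}$. So
Proposition~\ref{idem} applies in $X$ and gives
$$
\ip xy=\ip{\pi x}{\pi y}=\sum_\la\ip{\widetilde P_\la\pi x}{\pi y}
=\sum_\la\ip{P_\la x}y.\qedhere
$$
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(i)} in Theorem~\ref{sums}]
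Similarity preserves spectral synthesis, so we may assume that $B$ is the
orthogonal sum of a normal operator and a matrix. Then $(B-\la)Q_\la=0$ for all
but finitely many $\la$. Moreover, the series $\sum_\la\ip{Q_\la a}b$ converges
absolutely to $\ip ab$. If \eqref{orth} holds, then Lemma~\ref{oppars} applies
to $x$ and $y$, and gives $\ip xy=-\ip ab$.
\end{proof}

\subsection{Tridiagonal systems}
For the converse we use a block version of the tridiagonal systems of Larson and
Wogen \cite{LW}; see also \cite{KLP}.

Let $I_1,I_2,\dots$ be disjoint nonempty finite sets, and let
$H=\bigoplus_j\ell^2(I_j)$. Fix unit vectors $u_j\in\ell^2(I_j)$ with positive
entries, and numbers $\alpha_j>0$. Put $d_1=\alpha_1u_2$ and
$d_j=\alpha_ju_{j+1}-\alpha_{j-1}u_{j-1}$ for $j\ge2$. For $n\in I_j$ define
\begin{equation}\label{tri}
\begin{aligned}
f_n&=e_n+u_j(n)d_j,& g_n&=e_n&&\text{if $j$ is odd,}\\
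f_n&=e_n,& g_n&=e_n+u_j(n)d_j&&\text{if $j$ is even.}
\end{aligned}
\end{equation}
These sequences are biorthogonal, and each of them spans all finitely supported
vectors. So they form an M-basis.

For $x,y\in H$ put $X_j=\ip x{u_j}$ and $Y_j=\ip y{u_j}$. Define $\phi_0=0$ and
\begin{equation}\label{flux}
\phi_{2k-1}=\alpha_{2k-1}X_{2k-1}\overline{Y_{2k}},\qquad
\phi_{2k}=\alpha_{2k}X_{2k+1}\overline{Y_{2k}}.
\end{equation}
Substituting \eqref{tri}, we get
\begin{equation}\label{green}
\sum_{n\in I_j}\ip x{g_n}\ip{f_n}y
=\sum_{n\in I_j}x(n)\overline{y(n)}+\phi_j-\phi_{j-1}.
\end{equation}

\begin{lemma}\label{chain}
\begin{enumerate}
\item If a vector $h\ne0$ is orthogonal to a mixed system, then
$\ip h{u_j}\ne0$ for all large $j$.
\item If $\alpha_{2k-1}=\alpha_{2k}$ for all $k$, then the system \eqref{tri} is
hereditarily complete.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x=y=h$. The left-hand side of \eqref{green} vanishes, so the numbers
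$\phi_j$ are real and decrease to $-\|h\|^2$. By \eqref{flux}, this proves (1).
In case (2), for large $k$ we have
$|X_{2k+1}/X_{2k-1}|=|\phi_{2k}/\phi_{2k-1}|\ge1$. This is impossible, since
$X_j\to0$.
\end{proof}

The operators $T$ below are identified by the following observation. Let
$\{\mathsf P_k\}$ be mutually annihilating finite rank idempotents with no
common null vector, all commuting with a compact operator $T$. Suppose that $T$
has a single eigenvalue $\la_k\ne0$ on $\Ran\mathsf P_k$, and that the $\la_k$
are distinct. Then a root vector of $T$ for a number $\la$ is annihilated by
every $\mathsf P_k$ with $\la_k\ne\la$. Hence $T$ is injective, its eigenvalues
are the $\la_k$, and its Riesz projections are the $\mathsf P_k$.

\subsection{Necessity}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)} in Theorem~\ref{sums}]
Assume (i). Taking a one-dimensional $T$, we see that $B\in\Syn$. By
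\eqref{crit}, the ranges of the $Q_\la$ span a dense subspace, and so do the
ranges of the $Q_\la^*$. For a finite set $F$, put $Q_F=\sum_{\la\in F}Q_\la$.
\medskip

{\it Step 1: $(B-\la)Q_\la=0$ for all but finitely many $\la$.}
Suppose not. Choose distinct eigenvalues $\la_k$ with $|\la_k|\le8^{-k}$, and
vectors $a_k\in\Ran Q_{\la_k}$ such that
$$
(B-\la_k)a_k\ne0,\qquad (B-\la_k)^2a_k=0.
$$
The vectors $a_k$ and $(B-\la_k)a_k$ are linearly independent. So there is
$b_k\in\Ran Q^*_{\la_k}$ with $\ip{a_k}{b_k}=0$ and
$\nu_k=\ip{(B-\la_k)a_k}{b_k}\ne0$. Rescale so that
$\|a_k\|,\|b_k\|\le4^{-k}$, and put $a=\sum a_k$, $b=\sum b_k$. Then $\ip ab=0$
and $\nu_k=O(16^{-k})$.

Consider the system \eqref{tri} with $I_j=\{j\}$, $u_j=e_j$ and $\alpha_j=2^j$.
Put $\eta_k=-2^{2k-1/2}\nu_k$ and
$$
\mathsf P_k=\ip\cdot{g_{2k-1}}f_{2k-1}+\ip\cdot{g_{2k}}f_{2k},\qquad
T=\sum_k\big(\la_k\mathsf P_k+\eta_k\ip\cdot{g_{2k-1}}f_{2k}\big).
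$$
The series converges in norm, because $\|\mathsf P_k\|=O(4^k)$ and
$\|g_{2k-1}\|=\|f_{2k}\|=1$. So $T$ is compact and injective, with Riesz
projections $\mathsf P_k$.

We check that $T\in\Syn$. Given $z\in H$, let $S$ be the smallest set which
contains the support of $\hat z$ and satisfies
\begin{equation}\label{order}
2k-1\in S\ \Longrightarrow\ 2k\in S.
\end{equation}
Then $z\in H^S$, and $\RR_T(z)=H_S$ because $\eta_k\ne0$. Suppose that
$0\ne h\in H^S\ominus H_S$. By Lemma~\ref{chain}(1), $h(j)\ne0$ for large $j$.
Now $g_j=e_j$ for odd $j$ and $f_j=e_j$ for even $j$. So $S$ contains all large
odd numbers and no large even numbers, contrary to \eqref{order}. Thus
$H^S=H_S$, and $T\in\Syn$ by \eqref{crit}.

Finally, put
$$
x=\sum_{j\ \rm odd}2^{-j/2}e_j,\qquad y=-e_1+\sum_{j\ \rm even}2^{-j/2}e_j.
$$
By \eqref{tri}, $\ip x{g_j}=0$ for even $j$ and $\ip{f_j}y=0$ for odd $j$. The
other coefficients equal $2^{-j/2}$. Hence
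$$
\ip{\mathsf P_kx}y=0,\qquad
\ip{(T-\la_k)\mathsf P_kx}y=2^{1/2-2k}\eta_k=-\nu_k.
$$
So \eqref{orth} holds, while $\ip xy+\ip ab=-2^{-1/2}$. This contradicts (i).
\medskip

{\it Step 2: $\sup_F\|Q_F\|<\infty$.}
Suppose not. For any finite set $F_0$, the norms $\|Q_F\|$ with
$F\cap F_0=\emptyset$ are still unbounded. Given such an $F$, density provides a
finite set $J\supset F$ and vectors $a\in\Ran Q_J$, $b\in\Ran Q_J^*$ of norm at
most $1$ with $|\ip{Q_Fa}b|\ge\|Q_F\|/2$. Applying $I-Q_{F_0}$ to $a$ and
$I-Q_{F_0}^*$ to $b$ does not change this number. It increases the norms by a
factor that depends only on $F_0$.

Therefore we can choose inductively disjoint finite sets $J_k$ of eigenvalues,
and vectors $a_k\in\Ran Q_{J_k}$, $b_k\in\Ran Q^*_{J_k}$, such that:
\begin{itemize}
\item $|\la|\le24^{-k}$ and $(B-\la)Q_\la=0$ for $\la\in J_k$;
\item $\|a_k\|,\|b_k\|\le4^{-k}$;
\item the numbers $c_\la=-\ip{Q_\la a_k}{b_k}$, $\la\in J_k$, satisfy
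$\sum_{J_k}|\Re c_\la|=2$ and $\sum_{J_k}|c_\la|\le4$.
\end{itemize}
For the last condition, multiply $a_k$ by $i$ if necessary and then rescale.
Note that $|\sum_{J_k}c_\la|=|\ip{a_k}{b_k}|\le16^{-k}$. Put $a=\sum a_k$ and
$b=\sum b_k$, so that $|\ip ab|\le1/9$.

Define
$$
I_{2k-1}=\{\la\in J_k:\ \Re c_\la>0\},\qquad
I_{2k}=\{\la\in J_k:\ \Re c_\la\le0,\ c_\la\ne0\},
$$
and put $\sigma_j=\sum_{I_j}c_\la$, $\rho_j=\sum_{I_j}|c_\la|$. The real parts
of $\sigma_{2k-1}$ and $\sigma_{2k}$ are within $1/32$ of $1$ and $-1$,
respectively. Hence $\rho_j\le5|\sigma_j|$.

Consider the system \eqref{tri} on these sets, with
$$
u_j(\la)=(|c_\la|/\rho_j)^{1/2},\qquad\alpha_{2k-1}=\alpha_{2k}=12^k,
$$
and put $T=\sum_j\sum_{\la\in I_j}\la\ip\cdot{g_\la}f_\la$. For $j=2k-1$ or
$2k$, the inner sum has norm at most $24^{-k}(1+\|d_j\|)=O(2^{-k})$. So $T$ is
compact and injective, with Riesz projections $\ip\cdot{g_\la}f_\la$. By
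Lemma~\ref{chain}(2) and \eqref{crit}, $T\in\Syn$.

It remains to find $x$ and $y$ whose Parseval series has the terms $c_\la$. Put
$\psi_j=1+\sigma_1+\dots+\sigma_j$. Then $|\psi_{2k}-1|\le1/15$ and
$1.9\le|\psi_{2k-1}|\le5.1$, whence
$$
\tfrac16\le|\psi_{2k}/\psi_{2k-1}|\le\tfrac35.
$$
Define
$$
X_1=1,\qquad X_{2k+1}=X_{2k-1}\frac{\psi_{2k}}{\psi_{2k-1}},\qquad
\overline{Y_{2k}}=\frac{\psi_{2k}}{12^kX_{2k+1}}.
$$
Both sequences decay geometrically. For $\la\in I_j$ put
$$
x(\la)=\frac{X_jc_\la}{\sigma_ju_j(\la)}\quad(j\text{ odd}),\qquad
\overline{y(\la)}=\frac{\overline{Y_j}\,c_\la}{\sigma_ju_j(\la)}\quad(j\text{ even}).
$$
Let $y=-u_1$ on $I_1$, and let all remaining entries of $x$ and $y$ be zero. The
norm of $x$ on $I_j$, $j$ odd, is $|X_j|\rho_j/|\sigma_j|\le5|X_j|$, and the
same estimate holds for $y$. So $x,y\in H$.

We have $\ip x{u_j}=X_j$ for odd $j$ and $\ip y{u_j}=Y_j$ for even $j$. Hence
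the numbers \eqref{flux} are $\phi_j=\psi_j$, $j\ge1$. Also $\ip xy=-1$, and
only $I_1$ contributes to this inner product. By \eqref{green}, the terms
$\ip x{g_\la}\ip{f_\la}y$, $\la\in I_j$, add up to $\sigma_j$. By \eqref{tri},
on each $I_j$ they are proportional to $c_\la$. Therefore they are equal to
$c_\la$.

Thus \eqref{orth} holds, while $|\ip xy+\ip ab|\ge8/9$. This again contradicts
(i).
\medskip

{\it Step 3: conclusion.}
By Step 2, the operators $\sum_{\la\in F}\pm Q_\la$ are uniformly bounded.
Averaging over the signs shows that $\sum_\la\|Q_\la a\|^2$ is equivalent to
$\|a\|^2$ (cf.\ \cite{Wer54}). In this new Hilbert norm, $B$ is the orthogonal
sum of its restrictions to the finite-dimensional spaces $\Ran Q_\la$. By
Step 1, all but finitely many of these restrictions are scalar. This is (ii).
\end{proof}

\section{Sharpness of the multiplier theorem. Proof of Theorem~\ref{sharp}}

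\noindent{\bf Construction of the system.}
Define positive integers by
$$
r_1=1,\qquad m_j=2^jr_j^2,\qquad r_{j+1}=2^{m_j}r_j,
$$
and choose integers $N_j\ge(j+m_{j+1})/\varepsilon$. Let $I_j$ be disjoint
copies of $[m_j]\times[N_j]$, and let $H=\bigoplus_j\ell^2(I_j)$. Put
$t_{jk}=2^{k-1}/(2^{m_j}-1)$, so that $\sum_{k\le m_j}t_{jk}=1$. Define
$\omega_j,\tau_j\in\ell^2(I_j)$ by
$$
\omega_j(k,l)=N_j^{-1/2},\qquad\tau_j(k,l)=t_{jk}N_j^{-1/2}.
$$
Then $\|\omega_j\|^2=m_j$, $\|\tau_j\|\le1$ and $\ip{\tau_j}{\omega_j}=1$. For
$n\in I_j$ put
$$
f_n=e_n+\omega_j(n)\sum_{i<j}\tau_i,\qquad g_n=e_n-\tau_j(n)\,\omega_{j+1}.
$$
The identity $\ip{\tau_j}{\omega_j}=1$ shows that these sequences are
biorthogonal. By the choice of $N_j$, both $\|f_n\|^2$ and $\|g_n\|^2$ are at
most $1+\varepsilon$.

We will need the following estimate, valid for every $E\subset I_j$:
\begin{equation}\label{lac}
\ip{\mathbf 1_E\tau_j}{\omega_j}\le3\|\mathbf 1_E\tau_j\|.
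\end{equation}
Indeed, let $\kappa_k\in[0,1]$ be the proportion of the points $(k,l)$ that lie
in $E$. The left-hand side is $\sum_k\kappa_kt_{jk}$, and
$s=\|\mathbf 1_E\tau_j\|$ satisfies $s^2=\sum_k\kappa_kt_{jk}^2$. The $t_{jk}$
form a geometric progression with ratio $2$, so the terms with $t_{jk}\le s$
contribute at most $2s$. The other terms contribute at most $s$.
\medskip

\noindent{\bf Hereditary completeness.}
Suppose that a unit vector $h$ is orthogonal to $f_n$ for $n\in S$ and to $g_n$
for $n\notin S$. Let $h_j$ be its restriction to $I_j$, and put
$$
X_j=\ip h{\omega_j},\qquad\Phi_j=\sum_{i\le j}\ip h{\tau_i},\qquad\Phi_0=0.
$$
Then $|\Phi_j|\le\sqrt j$. For $n\in I_j$ we have
$$
\ip h{f_n}=h(n)+\Phi_{j-1}\omega_j(n),\qquad
\ip h{g_n}=h(n)-X_{j+1}\tau_j(n).
$$
One of these two numbers vanishes for each $n$. Therefore
$$
0=\sum_{n\in I_j}\ip h{g_n}\ip{f_n}h
=\|h_j\|^2+X_j\overline{\Phi_{j-1}}-X_{j+1}\overline{\Phi_j},
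$$
and so $X_j\overline{\Phi_{j-1}}\to1$.

On the other hand, $h=-\Phi_{j-1}\omega_j$ on $I_j\cap S$, and $h=X_{j+1}\tau_j$
on $I_j\setminus S$. Hence
$$
X_j=-\Phi_{j-1}\|\mathbf 1_{I_j\cap S}\,\omega_j\|^2
+X_{j+1}\ip{\mathbf 1_{I_j\setminus S}\,\tau_j}{\omega_j}.
$$
Multiplying by $\Phi_{j-1}$ and using \eqref{lac}, we get
$$
|X_j\Phi_{j-1}|\le\|h_j\|^2+3\|h_j\|\,|\Phi_{j-1}|
\le\|h_j\|^2+3\sqrt j\,\|h_j\|.
$$
Thus $\liminf_j\sqrt j\,\|h_j\|\ge1/3$, which is incompatible with
$\sum\|h_j\|^2=1$. So all mixed systems are complete, including $\{f_n\}$ and
$\{g_n\}$ themselves.
\medskip

\noindent{\bf Choice of the vector.}
Put $x=\sum_jr_jm_j^{-1}\omega_j$. Then $\|x\|^2=\sum2^{-j}=1$ and
$\ip x{\omega_j}=r_j$. All entries of $x$ are positive and those of $f_n$ are
nonnegative, so $\ip{f_n}x>0$. Since $t_{jk}>2^{-m_j}$, for $n=(k,l)\in I_j$ we
have
$$
\ip x{g_n}=N_j^{-1/2}\big(r_jm_j^{-1}-t_{jk}r_{j+1}\big)<0.
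$$
This proves the first assertion of the theorem.

If $z=\sum\theta_n\hat x_nf_n$ is a finite sum with $\Re\theta_n\ge0$, then
$\|x-z\|\ge\Re\ip{x-z}x\ge1$. Finally, for the weight
$w_n=-\ip x{f_n}/\ip x{g_n}$, the vector $x$ is orthogonal to the range of
$I+G_w$. So $G_w$ is not essentially selfadjoint. \qed

\section*{Appendix: A brief survey of related results}

The first compact operators without spectral synthesis go back to Hamburger
\cite{Ham}. Systems which are not hereditarily complete are studied in
\cite{Mar,DNS}. For reproducing kernels in de Branges spaces, see
\cite{BBB,BBB2}, and for a recent example in a de Branges--Rovnyak space, see
\cite{Ran}. Belov and Lyubarskii \cite{BL} construct linear summation methods
for nonharmonic Fourier series under a Muckenhoupt condition.

Ruckle \cite{Ruc} classifies biorthogonal systems by their summation properties.
Terenzi \cite{Ter} proves that every separable Banach space has a bounded strong
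M-basis which is a Steinitz basis. The relation between strong M-bases and rank
one density is the subject of \cite{LW,ALL,KLP,AS}.

Statement (iii) of Theorem~\ref{main} resembles the theorem of Brezis and
Browder \cite{BrBr}, which identifies the duality pairing in Sobolev spaces with
an integral. Their proof uses Hedberg's synthesis theorem and truncations of
functions, which have no counterpart for a general M-basis.

Determinantal measures were used by Lyons \cite{Ly03} and by Bufetov, Qiu and
Shamov \cite{BQS} to show that certain random systems are almost surely
complete. Theorem~\ref{defect} uses them for the opposite purpose, to produce
incomplete systems.

\end{document}
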